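\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\M}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ball}{\mathbf{b}}
\newcommand{\sym}{\mathfrak{p}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Exp}{\operatorname{Exp}}
\numberwithin{equation}{section}

\title{Elliptic Kernels on Manifolds: Sharp Decay of Lagrange Functions and Stability up to the Boundary%
\thanks{\emph{Key words:} manifold, surface spline, Mat\'ern kernel, Lagrange function, Lebesgue constant}}
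\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article determines how fast the Lagrange functions of kernel interpolation decay, on any compact $d$-dimensional Riemannian manifold, for kernels that invert an elliptic pseudodifferential operator of real order $2m>d$. For quasi-uniform centers with mesh norm $h$ there are two possibilities. If the native space form comes from a differential operator, the decay is exponential. Otherwise it is algebraic, with sharp exponent $2m+d$, and we identify the leading term. This settles a conjecture of Hangelbroek, Narcowich and Ward: for surface splines on odd-dimensional spheres, exponential decay fails with the usual auxiliary space and holds without one. It also gives uniform bounds for Lebesgue constants and $L_2$ projectors at every real order. We then bound the Lebesgue constants when the centers fill only a $C^1$ domain, which covers Mat\'ern kernels and thin plate splines in $\RR^d$. Having a Sobolev native space is not enough for these conclusions: for Wendland's $C^2$ kernel on the three-dimensional torus, the Lebesgue constant of a grid of $N$ points grows like $\sqrt N$.
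\end{abstract}

\section{Introduction}

Kernel interpolation is a global procedure, yet for many kernels a change in one data value is hardly felt a few mesh widths away. This is measured by the decay of the Lagrange function $\chi_\xi$, the interpolant that equals $1$ at the center $\xi$ and $0$ at all other centers. Bounds on $\chi_\xi$ lead to stability of interpolation and of least squares, and to well conditioned bases.

Hangelbroek, Narcowich and Ward \cite{HNW2} studied this decay for \emph{polyharmonic} kernels, which invert a polynomial $Q(\Delta)$ of degree $m>d/2$ in the Laplace--Beltrami operator. They assumed that every operator $(\nabla^j)^*\nabla^j$ is a polynomial in $\Delta$, and verified this on two-point homogeneous spaces. With $h$ the mesh norm and $\rho$ the mesh ratio, their main estimate \cite[Theorem 5.5]{HNW2} is
\begin{equation}\label{old}
|\chi_\xi(x)|\le C\rho^{m-d/2}\max\bigl(e^{-\nu\dist(x,\xi)/h},\,h^{2m}\bigr).
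\end{equation}
They removed the term $h^{2m}$ when $Q(\Delta)$ annihilates the auxiliary space. They conjectured that it can also be removed for surface splines on odd-dimensional spheres; see also \cite[Conjectures 2 and 3]{HNSW}. Whether (\ref{old}) can be improved, and by how much, is recorded as an open problem in \cite{FHNWW}.

The first objective of this paper is to solve that problem, with no assumption on the metric and for every real $m>d/2$. The second is to extend the resulting stability of interpolation to domains with boundary.

\paragraph{Goals} To a kernel $k$ and an auxiliary space $\Pi$ we attach an operator $A$ of order $2m$, the inverse of $k$ modulo $\Pi$. We write $A(x,y)$ for its Schwartz kernel off the diagonal. The following questions are answered.

{\bf Locality}. How fast does $\chi_\xi$ decay? Theorem~\ref{decay} shows that
\[
|\chi_\xi(x)|\le C\rho^{m-d/2}\bigl(1+\dist(x,\xi)/h\bigr)^{-2m-d}
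\]
in all cases. For polyharmonic kernels it gives (\ref{old}) on every compact manifold, with $h^{2m+d}$ in place of $h^{2m}$. If $A$ is a differential operator, it gives exponential decay.

{\bf Sharpness}. Are these the true rates? For quasi-uniform centers, Theorem~\ref{far} gives
\[
\chi_\xi(x)=-\tau(x)\,w_\xi\,A(x,\xi)+O\bigl((h/\dist(x,\xi))^{2m+d+1}\bigr),
\]
where $\tau$ and $w_\xi$ reach the sizes $h^{2m}$ and $h^d$ in every ball of radius $Ch$. So the exponent $2m+d$ is sharp unless $A$ is a differential operator. In particular, the annihilation condition of \cite{HNW2} is necessary for exponential decay. The conjecture is settled in Corollary~\ref{spheres}.

{\bf Stability}. Are interpolation and least squares stable? The Lebesgue constant is at most $C\rho^m$, the Lagrange basis is $L_p$ stable, and the $L_2$ projector is bounded on each $L_p$ (Theorems~\ref{leb} and~\ref{proj}).

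{\bf Other Sobolev kernels}. Would a Sobolev native space suffice? For such kernels De Marchi and Schaback \cite{DS} bounded the Lebesgue constant of $N$ quasi-uniform centers by $C\sqrt N$, and their experiments suggested a bound independent of $N$. Theorem~\ref{wend} shows that a standard Wendland kernel attains the order $\sqrt N$ on a torus.

{\bf Boundaries}. What if the centers fill only a domain $\Omega$? If $\partial\Omega$ is $C^1$, the Lebesgue constant over $\Omega$ is still bounded (Theorem~\ref{bdry}). This proves the behavior observed in \cite{DS} for Mat\'ern kernels and surface splines of every order on bounded $C^1$ domains in $\RR^d$.

We do not claim that the powers of $\rho$ are optimal, and we do not treat boundaries that are only Lipschitz.

\paragraph{Kernels} Our class contains the polyharmonic kernels, the Sobolev kernels of \cite{HNW1}, and the restrictions of Mat\'ern kernels and surface splines to embedded manifolds.

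The earlier decay estimates for scattered centers that we know of concern differential operators. They go back to Matveev's cutoff argument \cite{Mat}, which was carried to manifolds in \cite{HNW1,HNW2}; a parallel theory exists in numerical homogenization \cite{OS}. On the lattice $\ZZ^d$, decay with exponent $2m+d$ is found in Buhmann's work on cardinal interpolation \cite{Buh}, and Bejancu \cite{Bej} bounded the Lebesgue constants of integer order Mat\'ern kernels on $h\ZZ^d$. For restricted kernels, Sobolev error estimates are given in \cite{HRW}. In the presence of a boundary, localized bases have been built by adding centers outside the domain \cite{HNRW}, and Lebesgue constants have been bounded for Sobolev kernels on an interval \cite{EVH}.

Our proofs replace Matveev's argument by a Caccioppoli inequality with a tail term, a device familiar from nonlocal equations \cite{DKP}. At the boundary we use the compactness method of Avellaneda and Lin \cite{AL}, in the form of a blow-up followed by a Liouville theorem, as in Ros-Oton and Serra \cite{RS}.

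\paragraph{Outline} Section~\ref{s2} collects background, and Section~\ref{s3} introduces the kernels and the operator $A$. Section~\ref{s4} localizes the quadratic form of $A$. The main results on Lagrange functions are in Section~\ref{s5}, together with their consequences and the Wendland example. Section~\ref{s6} treats domains with boundary. A zeros lemma and the Liouville theorem are proved in Appendix~\ref{app}.

\section{Background}\label{s2}

Throughout, $\M$ is a compact, connected $C^\infty$ Riemannian manifold without boundary, of dimension $d\ge1$ and with volume measure $\mu$. The Laplace--Beltrami operator $\Delta$ is taken to be nonnegative, and $m>d/2$ is real. In particular, $2m>1$. Open balls are written $\ball(z,r)$ in $\M$ and $B(x,r)$ in $\RR^d$.

\paragraph{Sobolev spaces} The space $H^s=W_2^s(\M)$ has norm $\|u\|_s=\|(1+\Delta)^{s/2}u\|_{L_2}$. For $s\ge0$ and $0<r\le1$ put
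\[
\|u\|_{s,r}:=\|u\|_s+r^{-s}\|u\|_0 .
\]
A function $\psi$ is \emph{smooth at scale $r$} if $|\nabla^j\psi|\le C_jr^{-j}$ for all $j\ge0$. We use three standard inequalities, with constants independent of $r$:
\begin{align}
\|u\|_{s,r}&\le Cr^{t-s}\|u\|_{t,r} &&\text{if }0\le s\le t,\label{interp}\\
\|\psi u\|_{s,r}&\le C\|u\|_{s,r} &&\text{if $\psi$ is smooth at scale $r$},\label{mult}\\
\|u|_Y\|_{\ell_2}&\le Cr^{m-d/2}\|u\|_{m,r} &&\text{if $Y\subset\M$ is $r$-separated}.\label{emb}
\end{align}
The first follows from the spectral theorem, and the second from the product rule and interpolation. The third is the Sobolev embedding on disjoint balls of radius comparable to $r$. When $Y$ is a single point, it bounds $\|u\|_{L_\infty}$.

\paragraph{Cutoffs} Let $r_0$ be one eighth of the smaller of $1$ and the injectivity radius. Fix a smooth $\sigma:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $r\le r_0$ set
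\[
\eta_{z,r}:=\sigma(\dist(\cdot,z)/r).
\]
Let $r\le R\le r_0$ and let $\{z_j\}$ be a maximal $R$-separated set. Then $1/\sum_j\eta_{z_j,R}$ is smooth at scale $R$. Hence, for $\psi$ smooth at scale $r$,
\begin{equation}\label{part}
\|\psi u\|_{m,r}\le C\sum_{j:\ \dist(z_j,\supp\psi)<2R}\|\eta_{z_j,R}u\|_{m,r}.
\end{equation}

\paragraph{Pseudodifferential operators} We refer to \cite{Shu} and \cite[Chapters 6 and 7]{HW}. Let $A$ be a real, self-adjoint, classical pseudodifferential operator of order $2m$ with positive principal symbol. The form $a(u,v):=\langle Au,v\rangle$ is bounded on $H^m$ and satisfies G{\aa}rding's inequality
\begin{equation}\label{gard}
a(u,u)\ge c\|u\|_m^2-C\|u\|_0^2 .
\end{equation}
Off the diagonal the Schwartz kernel is smooth, with
\begin{equation}\label{kern}
|\nabla_{x,y}^jA(x,y)|\le C_j\dist(x,y)^{-2m-d-j}.
\end{equation}
By Peetre's theorem, it vanishes off the diagonal exactly when $A$ is a differential operator. Since the principal symbol is positive, this requires $m\in\NN$.

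\subsection{Notation}
A finite set of centers $\Xi\subset\M$ has mesh norm, separation distance and mesh ratio
\[
h:=\sup_{x\in\M}\dist(x,\Xi),\qquad q:=\min_{\xi\ne\zeta}\dist(\xi,\zeta),\qquad \rho:=h/q .
\]
Connectedness gives $q\le2h$. We write $Z:=\{v\in H^m: v|_\Xi=0\}$. For small $h$, the bumps $\phi_\xi:=\eta_{\xi,q/4}$ do not overlap and satisfy $\phi_\xi(\zeta)=\delta_{\xi\zeta}$ on $\Xi$. By (\ref{interp}) with an integer $t\ge m$,
\begin{equation}\label{bumps}
\Bigl\|\sum_\xi c_\xi\phi_\xi\Bigr\|_{m,h}\le Cq^{d/2-m}\|c\|_{\ell_2}.
\end{equation}
Constants may depend on $\M$, the kernel and the auxiliary space. They do not depend on $\Xi$, except through a bound $\rho_0$ on $\rho$ in statements where one is assumed.

\section{Interpolation by Elliptic Kernels}\label{s3}

\subsection{The kernels and their operators}

\begin{definition}\label{ell}
A real symmetric kernel $k$ on $\M$ is \emph{elliptic of order $m$} if its integral operator $K$ is a classical pseudodifferential operator of order $-2m$ with positive principal symbol. Given a finite dimensional space $\Pi\subset C^\infty(\M)$, the pair $(k,\Pi)$ is \emph{admissible} if, in addition, the only $f\in C^\infty(\M)$ with $f\perp\Pi$ and $Kf\in\Pi$ is $f=0$.
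\end{definition}

The last condition holds whenever $K$ is positive definite on $\Pi^\perp$, but it also allows indefinite kernels. Interpolants are taken from
\[
S_\Xi:=\Bigl\{\sum_{\xi\in\Xi}\alpha_\xi k(\cdot,\xi)+\varphi\ :\ \varphi\in\Pi,\quad \sum_{\xi\in\Xi}\alpha_\xi\delta_\xi\perp\Pi\Bigr\}.
\]

Let $(k,\Pi)$ be admissible and let $P$ be the orthogonal projector onto $\Pi$. The operator $(1-P)K(1-P)+P$ differs from $K$ by a smoothing operator, and it is self-adjoint and injective. It therefore has a classical pseudodifferential inverse, and we define
\[
A:=\bigl((1-P)K(1-P)+P\bigr)^{-1}-P .
\]
This operator is of the type described in Section~\ref{s2}. Its null space is $\Pi$, and $AK\lambda=\lambda$ for every distribution $\lambda\perp\Pi$.

It follows that $Au=\sum\alpha_\xi\delta_\xi$ for $u\in S_\Xi$. Conversely, if $Au=\lambda=\sum\alpha_\xi\delta_\xi$, then $\lambda\perp\Pi$ and $u-K\lambda\in\Pi$. Thus
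\begin{equation}\label{char}
S_\Xi=\{u\in H^m: a(u,v)=0\text{ for all }v\in Z\}.
\end{equation}

\subsection{Examples}

\begin{example}[Polyharmonic kernels]\label{ex1}
Let $(\varphi_j)$ be an orthonormal basis with $\Delta\varphi_j=\lambda_j\varphi_j$, and let $Q$ be a polynomial of degree $m$ with positive leading coefficient. Let $\J$ be a finite set containing every $j$ with $Q(\lambda_j)\le0$. The kernels of \cite[Definition 3.2]{HNW2} are $k=\sum_j\tilde k(j)\varphi_j\otimes\varphi_j$, where $\tilde k(j)=1/Q(\lambda_j)$ for $j\notin\J$. Their auxiliary space $\Pi_\J$ is spanned by the $\varphi_j$ with $j\in\J$. Since $K$ is a parametrix for $Q(\Delta)$, the pair is admissible on any $\M$, and
\begin{equation}\label{polyA}
A=Q(\Delta)(1-P),\qquad A(x,y)=-\sum_{j\in\J}Q(\lambda_j)\varphi_j(x)\varphi_j(y)\quad(x\ne y).
\end{equation}
\end{example}

\begin{example}[Sobolev kernels]
Take $\Pi=\{0\}$. The kernels of \cite{HNW1} correspond to $A=\sum_{j\le m}(\nabla^j)^*\nabla^j$. The Whittle--Mat\'ern kernels correspond to $A=(\kappa^2+\Delta)^m$ with $\kappa>0$. By Seeley's theorem on complex powers \cite{Shu}, they are admissible for every real $m>d/2$.
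\end{example}

\begin{example}[Restricted kernels]\label{ex3}
Let $\M\subset\RR^n$ be embedded, let $s>0$, and put $k(x,y)=\Phi(x-y)$. Here $\Phi$ is either the Mat\'ern function $|x|^sK_s(|x|)$, with $\Pi=\{0\}$, or the surface spline
\[
\pm|x|^{2s}\quad(s\notin\NN),\qquad \pm|x|^{2s}\log|x|\quad(s\in\NN),
\]
with $\Pi$ the polynomials up to a fixed degree, which is at least $\lfloor s\rfloor$. The sign is chosen so that $\widehat\Phi>0$ away from the origin.

In local coordinates, Taylor expansion of $|x-y|^2$ gives $k$ a pseudohomogeneous expansion of degree $2s$: its terms are homogeneous functions of degrees $2s,2s+1,\dots$ and homogeneous polynomials times a logarithm. Such kernels define classical operators of order $-2s-d$ \cite[Section 7.1]{HW}. The leading singular term is a $d$-dimensional surface spline, so the principal symbol is $c|\omega|^{-2s-d}$ with $c>0$. For nonzero $\lambda\perp\Pi$ one has (see \cite[Chapters 6 and 8]{Wen})
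\begin{equation}\label{pos}
\langle K\lambda,\lambda\rangle=c\int_{\RR^n}\widehat\Phi\,|\widehat\lambda|^2\dif\omega>0 .
\end{equation}
So the pair is admissible, of order $m=s+d/2$.
\end{example}

\section{Localizing the quadratic form}\label{s4}

From here through Section~\ref{ss_imp}, $(k,\Pi)$ is an admissible pair of order $m$.

\subsection{Functions with many zeros}

\begin{lemma}\label{coer}
There is $h_0>0$ such that, for $h\le h_0$,
\[
a(v,v)\ge c\|v\|_{m,h}^2\qquad(v\in Z).
\]
Every function $f$ has a unique interpolant $I_\Xi f\in S_\Xi$, and $\|I_\Xi f\|_{m,h}\le C\|f\|_{m,h}$ for $f\in H^m$.
\end{lemma}

\begin{proof}
Lemma~\ref{zeros} gives $\|v\|_0\le Ch^m\|v\|_m$ on $Z$, so the first claim follows from (\ref{gard}). Any data can be taken from some $f\in H^m$. By (\ref{char}), $f-u$ is an interpolant from $S_\Xi$ exactly when $u\in Z$ and $a(u,v)=a(f,v)$ for all $v\in Z$. This problem has a unique solution, and $\|u\|_{m,h}\le C\|f\|_m$.
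\end{proof}

We also use the Green's function $G_y\in Z$, defined by $a(G_y,v)=v(y)$ for $v\in Z$. It is symmetric, since $G_y(x)=a(G_x,G_y)$. Lemma~\ref{coer}, (\ref{bumps}) and (\ref{emb}) give
\begin{equation}\label{norms}
\|\chi_\xi\|_{m,h}\le Cq^{d/2-m},\qquad \|G_y\|_{m,h}\le Ch^{m-d/2}.
\end{equation}

\subsection{Commuting with a cutoff}

In general $a$ is not the integral of a pointwise expression, so it cannot be restricted to subsets as in \cite{HNW2}. We work instead with the commutator form
\[
B_\eta(u,v):=a(\eta u,v)-a(u,\eta v).
\]

\begin{lemma}\label{comm}
Let $r\le r_0$ and $\eta=\eta_{z,r}$. For $u,v\in H^m$,
\begin{equation}\label{commest}
|B_\eta(u,v)|\le Cr^{-1}\|u\|_{m-1/2,r}\|v\|_{m-1/2,r}.
\end{equation}
If $\varphi$ is smooth at scale $r$ and vanishes outside $\ball(z,2r)$, then
\begin{equation}\label{Abump}
|A\varphi(x)|\le Cr^d\bigl(r+\dist(x,z)\bigr)^{-2m-d}.
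\end{equation}
\end{lemma}

\begin{proof}
A smoothing operator contributes at most $C\|u\|_0\|v\|_0$ to (\ref{commest}). By a partition of unity we may therefore work in $\RR^d$, with $A=\sym(x,D)$ and a symbol $\sym$ of order $2m$ that has compact support in $x$. In these coordinates $|\widehat\eta(\theta)|\le C_nr^d(1+r|\theta|)^{-n}$ for all $n$. Let $\widehat\sym$ be the Fourier transform of $\sym$ in $x$. Up to a constant factor,
\[
B_\eta(u,v)=\iiint\bigl[\widehat\sym(\vartheta,\omega+\theta)-\widehat\sym(\vartheta,\omega)\bigr]\,\widehat\eta(\theta)\,\widehat u(\omega)\,\overline{\widehat v(\omega+\theta+\vartheta)}\dif\omega\dif\theta\dif\vartheta .
\]
By the mean value theorem, the bracket is at most $C_n(1+|\vartheta|)^{-n}|\theta|(1+|\omega|+|\theta|)^{2m-1}$. With $\langle\omega\rangle_r:=r^{-1}+|\omega|$ we have
\[
1+|\omega|+|\theta|\le(1+2r|\theta|+|\vartheta|)\min\bigl(\langle\omega\rangle_r,\langle\omega+\theta+\vartheta\rangle_r\bigr).
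\]
The Cauchy--Schwarz inequality in $\omega$ now produces $\|u\|_{m-1/2,r}\|v\|_{m-1/2,r}$, and the remaining integral in $\theta$ and $\vartheta$ is $O(r^{-1})$.

In the same coordinates, $|A\varphi|\le C\int(1+|\theta|)^{2m}|\widehat\varphi(\theta)|\dif\theta\le Cr^{-2m}$. This gives (\ref{Abump}) on $\ball(z,4r)$, and (\ref{kern}) gives it elsewhere.
\end{proof}

We measure the nonlocal part of $A$ by constants $\beta\ge0$ and $0\le\gamma\le2m+d$ such that
\begin{equation}\label{hyp}
|A(x,y)|\le\beta\dist(x,y)^{-\gamma}\qquad(x\ne y).
\end{equation}
By (\ref{kern}), the choice $\gamma=2m+d$ is always possible. Constants below may depend on $\beta$ and $\gamma$.

\begin{lemma}\label{cacc}
Let $4r\le r_0$, $\eta=\eta_{z,r}$ and $\tilde\eta=\eta_{z,4r}$. For $u\in H^m$,
\begin{align*}
a(\eta u,\eta u)\le a(u,\eta^2u)&+Cr^{-1}\|\tilde\eta u\|_{m-1/2,r}\|\eta u\|_{m-1/2,r}\\
&+C\beta\|\eta u\|_{L_1}\int_\M\bigl(r+\dist(x,z)\bigr)^{-\gamma}|u(x)|\dif\mu(x).
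\end{align*}
\end{lemma}

\begin{proof}
Since $\eta\tilde\eta=\eta$,
\[
a(\eta u,\eta u)=a(u,\eta^2u)+B_\eta(\tilde\eta u,\eta u)-a((1-\tilde\eta)u,\eta^2u).
\]
Apply (\ref{commest}) to the second term. The two functions in the third term have supports at least $2r$ apart, so (\ref{hyp}) applies to it.
\end{proof}

\section{The Lagrange function}\label{s5}

We first bound $\chi_\xi$ from above and then show that the bound is attained. The threshold $h_0$ is decreased finitely many times along the way.

\subsection{Upper bounds}

For a constant $0<\nu\le1/2$, chosen in the next proof, put
\[
R:=h/\nu,\qquad W(t):=e^{-\nu t/h}+\beta h^{2m+d}(h+t)^{-\gamma}.
\]
Since $\M$ has finite diameter, $W(t)\le C(1+t/h)^{-2m-d}$ for all distances $t$ that occur.

\begin{lemma}\label{key}
There are $\nu,h_0,C>0$ with the following property. Let $h\le h_0$ and $y\in\M$. Suppose that $u\in H^m$ vanishes on $\Xi\setminus\ball(y,h)$, and that $a(u,v)=0$ for all $v\in Z$ with $v(y)=0$. Then for all $z\in\M$,
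\[
\|\eta_{z,R}u\|_{m,h}\le CW(\dist(z,y))\|u\|_{m,h},\qquad
|u(z)|\le Ch^{m-d/2}W(\dist(z,y))\|u\|_{m,h}.
\]
\end{lemma}

\begin{proof}
Until $\nu$ is chosen, constants are independent of $\nu$, and we assume $4R\le r_0$. Normalize $\|u\|_{m,h}=1$ and put
\[
e(z):=\|\eta_{z,R}u\|_{m,h},\qquad g(t):=\beta R^{2m}(R+t)^{-\gamma},\qquad V(t):=e^{-t/R}+R^dg(t).
\]
By (\ref{mult}), $e(z)\le C$ everywhere.

Suppose $\dist(z,y)\ge10R$, and apply Lemma~\ref{cacc} with $r=R$. Both $\eta u$ and $\eta^2u$ lie in $Z$ and vanish at $y$. Hence $a(u,\eta^2u)=0$, and the left side is at least $c\,e(z)^2$. By (\ref{interp}) and (\ref{part}), the second term on the right is at most
\[
C(h/R)\|\tilde\eta u\|_{m,h}\,e(z)\le C\nu\,e(z)\sup_{\ball(z,10R)}e .
\]
For the third term, use $\|\eta_{x,R}u\|_{L_1}\le CR^{d/2}h^me(x)$, which holds for every $x$. Averaging over balls of radius $R$, it also gives
\[
\int_\M(R+\dist(x,z))^{-\gamma}|u(x)|\dif\mu(x)\le CR^{-d/2}h^m\int_\M(R+\dist(x,z))^{-\gamma}e(x)\dif\mu(x).
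\]
After dividing by $e(z)$ we obtain
\begin{equation}\label{rec}
e(z)\le C\nu\sup_{\ball(z,10R)}e+C\nu^{2m}\int_\M g(\dist(x,z))\,e(x)\dif\mu(x).
\end{equation}

Both operations on the right preserve the weight $V$, up to a constant. For the first, $V(t')\le CV(t)$ when $|t-t'|\le10R$. For the second, we claim that with $D=\dist(z,y)$,
\begin{equation}\label{conv}
\int_\M g(\dist(x,z))\,V(\dist(x,y))\dif\mu(x)\le CR^dg(D)\le CV(D).
\end{equation}
The exponential part of $V$ is handled by the inequality $g(\dist(x,z))\le g(D)(1+\dist(x,y)/R)^\gamma$. In the algebraic part, one of the two distances is at least $D/2$, so the corresponding factor $g$ is at most $Cg(D)$. The other factor has bounded integral, because $g(t)\le CR^{2m}(R+t)^{-2m-d}$. This proves (\ref{conv}).

Let $\Theta:=\sup_ze(z)/V(\dist(z,y))$, which is finite. On $\ball(y,10R)$ the quotient is at most $C$. So (\ref{rec}) and (\ref{conv}) give
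\[
\Theta\le C+C(\nu+\nu^{2m})\Theta .
\]
Choose $\nu$ so that $C(\nu+\nu^{2m})\le1/2$, and then $h_0\le\nu r_0/4$. Now $\Theta\le C$ and $V\le CW$, which is the first estimate. The second follows from (\ref{emb}).
\end{proof}

\begin{theorem}[Decay]\label{decay}
Let $\M$ be a compact Riemannian manifold of dimension $d$, and let $(k,\Pi)$ be admissible of real order $m>d/2$, with $\beta,\gamma$ as in (\ref{hyp}). For $h\le h_0$,
\begin{equation}\label{main}
|\chi_\xi(x)|\le C\rho^{m-d/2}\,W(\dist(x,\xi)).
\end{equation}
The coefficient $\alpha_{\xi\zeta}$ of $k(\cdot,\zeta)$ in $\chi_\xi$, and the Green's function, satisfy
\begin{equation}\label{coef}
|\alpha_{\xi\zeta}|\le Cq^{d-2m}W(\dist(\xi,\zeta)),\qquad |G_y(x)|\le Ch^{2m-d}W(\dist(x,y)).
\end{equation}
In these estimates $W(t)$ may be replaced by
\begin{enumerate}
\item $(1+t/h)^{-2m-d}$, for every admissible pair;
\item $e^{-\nu t/h}+h^{2m+d}$, for the polyharmonic kernels of Example~\ref{ex1};
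\item $e^{-\nu t/h}$, if $A$ is a differential operator.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{key} applies to $G_y$, and to $\chi_\xi$ with $y=\xi$. With (\ref{norms}), this gives both pointwise bounds.

Next, $\alpha_{\xi\zeta}=a(\chi_\xi,\phi_\zeta)$. Lemma~\ref{key}, (\ref{norms}) and (\ref{bumps}) give
\[
|a(\eta_{\zeta,R}\chi_\xi,\phi_\zeta)|\le Cq^{d-2m}W(\dist(\xi,\zeta)).
\]
Since $\phi_\zeta$ vanishes outside $\ball(\zeta,R/2)$, the estimates (\ref{hyp}), (\ref{main}) and (\ref{conv}) give
\[
|a((1-\eta_{\zeta,R})\chi_\xi,\phi_\zeta)|\le Cq^dh^{-2m}\rho^{m-d/2}W(\dist(\xi,\zeta)).
\]
Here $q^dh^{-2m}\rho^{m-d/2}=q^{d-2m}\rho^{-m-d/2}$ and $\rho\ge1/2$, so (\ref{coef}) follows.

For the three cases take, respectively, $\gamma=2m+d$; $\gamma=0$, as (\ref{polyA}) allows; and $\beta=0$.
\end{proof}

\subsection{The far field}

Put
\[
\tau(x):=\int_\M G_x\dif\mu,\qquad w_\xi:=\int_\M\chi_\xi\dif\mu .
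\]
Testing with $v=G_x$ shows that $\tau$ is the element of $Z$ with $a(\tau,v)=\int v\dif\mu$ for all $v\in Z$.

We need an error formula. If $Af\in L_p$ for some $1\le p\le\infty$, then $f\in H^m$, because $L_1\subset H^{-m}$. By (\ref{char}),
\[
f(x)-I_\Xi f(x)=a(G_x,f-I_\Xi f)=\int_\M G_x\,Af\dif\mu .
\]
By (\ref{coef}), $\|G_x\|_{L_1}\le Ch^{2m}$. Symmetry of $G$ and Schur's test now give, whatever the mesh ratio,
\begin{equation}\label{err}
\|f-I_\Xi f\|_{L_p}\le Ch^{2m}\|Af\|_{L_p}.
\end{equation}

\begin{theorem}[Far field]\label{far}
Let $(k,\Pi)$ be admissible, $h\le h_0$ and $\rho\le\rho_0$. For $\xi\in\Xi$ and $x\ne\xi$,
\begin{equation}\label{farest}
\bigl|\chi_\xi(x)+\tau(x)\,w_\xi\,A(x,\xi)\bigr|\le C\Bigl(\frac h{\dist(x,\xi)}\Bigr)^{2m+d+1}.
\end{equation}
Moreover, $|\tau|\le Ch^{2m}$ and $|w_\xi|\le Ch^d$. Every ball of radius $Ch$ contains a point $x$ with $|\tau(x)|\ge ch^{2m}$ and a center $\xi$ with $w_\xi\ge ch^d$.
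\end{theorem}

\begin{proof}
Write $\chi=\chi_\xi$ and $G=G_x$. Since $2m>1$, Theorem~\ref{decay} gives the moment bounds
\begin{equation}\label{mom}
\int_\M|G|\Bigl(1+\frac{\dist(\cdot,x)}h\Bigr)\dif\mu\le Ch^{2m},\qquad
\int_\M|\chi|\Bigl(1+\frac{\dist(\cdot,\xi)}h\Bigr)\dif\mu\le Ch^d .
\end{equation}
These contain the upper bounds for $\tau$ and $w_\xi$.

Let $r=\min(\dist(x,\xi),r_0)/10$, which is comparable to $\dist(x,\xi)$, and let $\epsilon=h/r$. If $r<4R$, then (\ref{farest}) follows by bounding its two terms separately. So assume $r\ge4R$, and put $\eta=\eta_{x,3r}$. Both $\eta\chi$ and $\eta G$ lie in $Z$. Hence $a(\eta\chi,G)=\chi(x)$ and $a(\chi,\eta G)=0$, which says that
\[
\chi(x)=B_\eta(\chi,G).
\]
Split $\chi=\chi^0+\chi^1$ and $G=G^0+G^1$, where $\chi^0=\eta_{\xi,r}\chi$ and $G^0=\eta_{x,r}G$. Then
\[
\chi(x)=B_\eta(\chi^0,G)+B_\eta(\chi^1,G^0)+B_\eta(\chi^1,G^1).
\]

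The supports of $\eta$ and $\chi^0$ are at least $2r$ apart, so
\[
B_\eta(\chi^0,G)=-\iint A(y,z)\,(\eta G)(y)\,\chi^0(z)\dif\mu(y)\dif\mu(z).
\]
On these supports, (\ref{kern}) gives $|A(y,z)-A(x,\xi)|\le Cr^{-2m-d-1}(\dist(y,x)+\dist(z,\xi))$. By (\ref{mom}), $\int\eta G=\tau(x)+O(\epsilon h^{2m})$ and $\int\chi^0=w_\xi+O(\epsilon h^d)$. Using (\ref{mom}) once more, we get
\[
B_\eta(\chi^0,G)=-\tau(x)\,w_\xi\,A(x,\xi)+O(\epsilon^{2m+d+1}).
\]

The second term equals $-a((1-\eta)\chi^1,G^0)$, and these two supports are at least $r$ apart. It is therefore bounded by $Cr^{-2m-d}\|\chi^1\|_{L_1}\|G\|_{L_1}\le C\epsilon^{2m+d+1}$.

For the third term, insert Lemma~\ref{key} into (\ref{part}). The sum runs over $R$-separated points at distance at least $r/2$ from $\xi$, respectively from $x$. This gives
\[
\|\chi^1\|_{m,h}\le C\epsilon^{2m}h^{d/2-m},\qquad\|G^1\|_{m,h}\le C\epsilon^{2m}h^{m-d/2}.
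\]
By (\ref{commest}) and (\ref{interp}), the third term is at most $C\epsilon^{4m+1}$. Since $2m>d$, (\ref{farest}) follows.

For the lower bounds, let $L$ be a large constant. Given a center, choose $z$ at distance $q/2$ from it. Then $v=\eta_{z,q/4}$ lies in $Z$, and by (\ref{Abump})
\[
cq^d\le\int_\M v\dif\mu=\int_\M\tau\,Av\dif\mu\le Cq^{d-2m}\sup_{\ball(z,Lh)}|\tau|+CL^{-2m}q^d .
\]
For large $L$, the supremum must be at least $cq^{2m}$.

Finally, let $z$ be arbitrary and $f=\eta_{z,Lh}$. By (\ref{err}) and (\ref{Abump}),
\[
\sum_\xi w_\xi f(\xi)=\int_\M I_\Xi f\dif\mu\ge(c-CL^{-2m})(Lh)^d .
\]
At most $C(Lh/q)^d$ terms are nonzero, and $0\le f\le1$. So for large $L$, some center in $\ball(z,2Lh)$ has $w_\xi\ge cq^d$.
\end{proof}

\begin{corollary}[Sharpness]\label{sharp}
Suppose that $A$ is not a differential operator, as is the case whenever $m\notin\NN$. Given $\rho_0$, there are $\delta,c,C,h_1>0$ such that \emph{every} set of centers with $h\le h_1$ and $\rho\le\rho_0$ satisfies
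\begin{equation}\label{two}
c\,h^{2m+d}\le\max\bigl\{|\chi_\xi(x)|:\ \xi\in\Xi,\ \dist(x,\xi)\ge\delta\bigr\}\le C\,h^{2m+d}.
\end{equation}
Thus exponential decay holds if and only if $A$ is a differential operator. For a polyharmonic kernel, it holds if and only if $Q(\Delta)$ annihilates $\Pi_\J$.
\end{corollary}

\begin{proof}
There are two balls, a distance $\delta>0$ apart, such that $|A(x,y)|\ge c$ for $x$ in the first and $y$ in the second. For small $h$, Theorem~\ref{far} provides $x$ in the first and $\xi$ in the second with $|\tau(x)w_\xi|\ge ch^{2m+d}$. The error in (\ref{farest}) is $O(h^{2m+d+1})$, so the lower bound follows. The upper bound is Theorem~\ref{decay}. For the last claim, the sum in (\ref{polyA}) vanishes identically exactly when $Q(\lambda_j)=0$ for all $j\in\J$.
\end{proof}

\subsection{Consequences for interpolation and approximation}\label{ss_imp}

The next two theorems extend \cite[Theorems 5.6--5.8]{HNW2} to all admissible pairs on all compact manifolds. The first also lowers the power $\rho^{m+d/2}$ that appears in the proof given there.

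\begin{theorem}[Lebesgue constant]\label{leb}
If $(k,\Pi)$ is admissible and $h\le h_0$, then
\[
\sup_{x\in\M}\sum_{\xi\in\Xi}|\chi_\xi(x)|\le C\rho^m .
\]
\end{theorem}

\begin{proof}
Let $\{y_j\}$ be a maximal $h$-separated set, and partition $\Xi$ into sets $\Xi_j\subset\ball(y_j,h)$. Each has at most $C\rho^d$ points. Fix $x$ and put $u_j=\sum_{\xi\in\Xi_j}\operatorname{sign}(\chi_\xi(x))\chi_\xi$. By (\ref{bumps}) and Lemma~\ref{coer}, $\|u_j\|_{m,h}\le Cq^{d/2-m}\rho^{d/2}$. Lemma~\ref{key} then gives $u_j(x)\le C\rho^m(1+\dist(x,y_j)/h)^{-2m-d}$. Now sum over $j$.
\end{proof}

\begin{theorem}[Stability and least squares]\label{proj}
Let $(k,\Pi)$ be admissible, $h\le h_0$, $\rho\le\rho_0$ and $1\le p\le\infty$. Then
\[
c\,h^{d/p}\|u|_\Xi\|_{\ell_p}\le\|u\|_{L_p}\le C\,h^{d/p}\|u|_\Xi\|_{\ell_p}\qquad(u\in S_\Xi),
\]
and the $L_2$ projector $T_\Xi$ onto $S_\Xi$ satisfies $\|T_\Xi\|_{L_p\to L_p}\le C$.
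\end{theorem}

\begin{proof}
Let $Eb=\sum b_\xi\chi_\xi$. Theorem~\ref{leb} and the bound $\|\chi_\xi\|_{L_1}\le Ch^d$ give
\[
\|E\|_{\ell_p\to L_p}\le Ch^{d/p},\qquad\|E^*\|_{L_p\to\ell_p}\le Ch^{d-d/p}.
\]
With $\Gamma=h^{-d}E^*E$ we have $T_\Xi=h^{-d}E\Gamma^{-1}E^*$ and $b=h^{-d}\Gamma^{-1}E^*(Eb)$. As in \cite{HNSW}, it therefore suffices to bound the symmetric matrix $\Gamma^{-1}$ on $\ell_\infty$.

We have $\|Eb\|_m\le Cq^{d/2-m}\|b\|_{\ell_2}$. So (\ref{emb}) with $r=\epsilon q$ gives
\[
\|b\|_{\ell_2}\le C\epsilon^{m-d/2}\|b\|_{\ell_2}+C(\epsilon q)^{-d/2}\|Eb\|_0 .
\]
Taking $\epsilon$ small shows that $\Gamma^{-1}$ is bounded on $\ell_2$. By (\ref{main}), $|\Gamma_{\xi\zeta}|\le C(1+t)^{-2m-d}$, where $t=\dist(\xi,\zeta)/h$.

What remains is a result of Jaffard type \cite{Jaf}, which we prove by conjugating with a weight. Fix $z\in\Xi$ and $L\ge1$, and let $D$ be diagonal with entries $(1+\dist(\xi,z)/(Lh))^{-m}$. Then
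\[
|D_{\xi\xi}/D_{\zeta\zeta}-1|\le(1+t/L)^m-1\le CL^{-1/2}(1+t)^m .
\]
By Schur's test, $\|D\Gamma D^{-1}-\Gamma\|_{\ell_2\to\ell_2}\le CL^{-1/2}$. For a fixed large $L$ it follows that
\[
|b_z|\le\|Db\|_{\ell_2}\le C\|D\Gamma b\|_{\ell_2}\le C\|\Gamma b\|_{\ell_\infty},
\]
where the last step uses $2m>d$.
\end{proof}

The operator $A$ maps the Besov space $B^{2m}_{p,1}$ into $L_p$. So real interpolation between these two theorems and (\ref{err}) gives, for $0<s<2m$ and $\rho\le\rho_0$,
\[
\|f-I_\Xi f\|_{L_\infty}\le Ch^s\|f\|_{B^s_{\infty,\infty}},\qquad\|f-T_\Xi f\|_{L_p}\le Ch^s\|f\|_{B^s_{p,\infty}} .
\]

\subsection{Odd-dimensional spheres and $SO(3)$}

Let $m>d/2$ be an integer. On $\mathbb S^d$ with $d$ odd, the surface spline is $(1-x\cdot y)^{m-d/2}$. On $SO(3)$ it is $\sin^{2m-3}(\theta/2)$, where $\theta$ is the rotation angle of $y^{-1}x$. By \cite[Examples 2 and 3]{HNW2}, after multiplication by a nonzero constant these kernels act on the $\ell$th eigenspace of $\Delta$ as $1/Q_\ell$, for every $\ell\ge0$. Here, respectively,
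\[
Q_\ell=\prod_{j=1}^m\Bigl[\bigl(\ell+\tfrac{d-1}2\bigr)^2-\bigl(j-\tfrac12\bigr)^2\Bigr],\qquad
Q_\ell=\prod_{j=0}^{m-1}\Bigl[\bigl(\ell+\tfrac12\bigr)^2-j^2\Bigr]
\]
are the eigenvalues of a polynomial $Q(\Delta)$.

\begin{corollary}\label{spheres}
Let $k$ be one of these kernels.
\begin{enumerate}
\item With any auxiliary space $\Pi_\J$ allowed in Example~\ref{ex1}, and in particular with the spaces used in \cite{HNW2}, the Lagrange functions satisfy (\ref{two}). They do not decay exponentially.
\item With no auxiliary space, interpolation is uniquely solvable for $h\le h_0$, and $|\chi_\xi(x)|\le C\rho^{m-d/2}e^{-\nu\dist(x,\xi)/h}$.
\end{enumerate}
\end{corollary}

\begin{proof}
No $Q_\ell$ is zero. Also, $Q_\ell<0$ for $\ell=m-(d+1)/2$, where $d=3$ in the case of $SO(3)$. So $\J$ is never empty, $Q(\Delta)$ does not annihilate $\Pi_\J$, and Corollary~\ref{sharp} applies. On the other hand, $(k,\{0\})$ is admissible with $A=Q(\Delta)$. Lemma~\ref{coer} and Theorem~\ref{decay} give the second claim.
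\end{proof}

For $d=m=1$ the first claim can be checked by hand. Take $\Pi$ to be the constants, and centers equally spaced at distance $q$. Then $\chi_\xi$ has mean $q/2\pi$, and solves $\chi''+\chi/4=q/8\pi$ between centers. At the midpoint of each arc not adjacent to $\xi$, its value is $\frac q{2\pi}(1-\sec\frac q4)\sim-q^3/64\pi$.

\subsection{A Sobolev kernel with unbounded Lebesgue constants}

Wendland's function $\phi(r)=(1-r)_+^4(4r+1)$ has a positive Fourier transform on $\RR^3$ \cite[Chapter 9]{Wen}. Integration by parts gives
\begin{equation}\label{wft}
\widehat\phi(t)=\frac{4\pi}t\int_0^1r\phi(r)\sin(tr)\dif r=480\pi\,\frac{4-\cos t}{t^6}+O(t^{-7}).
\end{equation}
On $\M=\RR^3/2\pi\ZZ^3$, the kernel $k(x,y)=\phi(\dist(x,y))$ therefore has native space $H^3$. It is not elliptic, because it is not smooth where $\dist(x,y)=1$.

\begin{theorem}\label{wend}
For this kernel and the grid $\frac{2\pi}n\ZZ^3$, which has $N=n^3$ points in $\M$, the Lebesgue constant $\Lambda$ satisfies $c\sqrt N\le\Lambda\le C\sqrt N$.
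\end{theorem}

\begin{proof}
We may assume that $n$ is large. The upper bound is that of \cite{DS}. It follows from (\ref{emb}), (\ref{bumps}) and Lemma~\ref{coer}, whose proof applies to the native space inner product.

The Lagrange functions are the translates of
\[
\chi_0(x)=\frac1N\sum_{\ell\in\ZZ^3}M(\ell)e^{i\ell\cdot x},\qquad M(\ell)=\frac{\widehat\phi(|\ell|)}{\sum_{j\in\ZZ^3}\widehat\phi(|\ell+nj|)} .
\]
Averaging over $\M$ gives $\Lambda\ge(2\pi)^{-3}N\|\chi_0\|_{L_1}$. So for any trigonometric polynomial $T=\sum c_\ell e^{-i\ell\cdot x}$,
\begin{equation}\label{dual}
\Lambda\|T\|_{L_\infty}\ge\Bigl|\sum_\ell M(\ell)c_\ell\Bigr| .
\end{equation}
Fix a nonzero $\psi\ge0$ in $C_c^\infty((0,1)^3)$. With $e_1,e_2$ the first two unit vectors, take
\[
c_\ell=\psi(\ell/n)e^{-in\Psi(\ell/n)},\qquad\Psi(\omega)=|\omega+e_1|+|\omega+e_2| .
\]
By Poisson summation,
\[
T(x)=n^3\sum_{l\in\ZZ^3}\int\psi(\omega)e^{-in(\Psi(\omega)+(x+2\pi l)\cdot\omega)}\dif\omega .
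\]
On $\supp\psi$ the vectors $\omega+e_1$ and $\omega+e_2$ are not parallel, so the Hessian of $\Psi$ is positive definite. Let $x\in[0,2\pi]^3$. By stationary phase each integral is uniformly $O(n^{-3/2})$, and for large $|l|$ it is $O((n|l|)^{-4})$. Hence $\|T\|_{L_\infty}\le Cn^{3/2}$. It remains to show that the right side of (\ref{dual}) is at least $cn^3$.

For $\theta=(\theta_j)_{j\in\ZZ^3}$ in the infinite torus, with normalized Haar measure, put
\[
f_j=|\omega+j|^{-6}(4-\cos\theta_j),\qquad F(\omega,\theta)=f_0\Big/\sum_jf_j .
\]
This is a continuous function for $\omega\in\supp\psi$. Let $\theta(\ell)=(|\ell+nj|)_j$. By (\ref{wft}), $M(\ell)=F(\ell/n,\theta(\ell))+O(1/n)$ whenever $c_\ell\ne0$. We claim that for every continuous $H$,
\begin{equation}\label{equi}
n^{-3}\sum_\ell\psi(\ell/n)H(\ell/n,\theta(\ell))\longrightarrow\iint\psi(\omega)H(\omega,\theta)\dif\theta\dif\omega .
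\end{equation}
By the Stone--Weierstrass theorem it is enough to take $H=g(\omega)\exp(i\sum b_j\theta_j)$, with $g$ smooth and $b$ a finitely supported integer sequence. For $b=0$ the left side is a Riemann sum. For $b\ne0$, the function $\Psi_b=\sum b_j|\omega+j|$ is real analytic on the connected set $\RR^3\setminus\ZZ^3$ and is not affine. So for each $l$ we have $\nabla\Psi_b\ne2\pi l$ almost everywhere, and therefore $\int\psi g\,e^{in(\Psi_b-2\pi l\cdot\omega)}\dif\omega\to0$. Poisson summation, with the same bound for large $|l|$, gives (\ref{equi}).

Apply (\ref{equi}) to $H=Fe^{-i(\theta_{e_1}+\theta_{e_2})}$. Write $1/\sum f_j=\int_0^\infty\prod_je^{-tf_j}\dif t$, and let $\langle\cdot\rangle$ denote the mean over one angle. Then
\[
\int H\dif\theta=\int_0^\infty\langle f_0e^{-tf_0}\rangle\prod_{j\in\{e_1,e_2\}}\langle e^{-tf_j}\cos\theta_j\rangle\prod_{j\notin\{0,e_1,e_2\}}\langle e^{-tf_j}\rangle\dif t .
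\]
This is positive, since $\sum f_j$ is bounded and $\langle e^{s\cos\theta}\cos\theta\rangle>0$ for $s>0$. Thus $n^{-3}\sum M(\ell)c_\ell$ has a positive limit.
\end{proof}

\section{Domains with boundary}\label{s6}

Let $\Omega\subset\M$ be a nonempty open set with $C^1$ boundary, meaning that $\Omega$ is locally the region on one side of a $C^1$ graph. In this section $\Xi\subset\Omega$ and
\[
h:=\sup_{x\in\Omega}\dist(x,\Xi),\qquad\rho:=h/q .
\]
Constants may depend on $\Omega$. We say that $(k,\Pi)$ is \emph{positive on $\Omega$} if no nonzero element of $\Pi$ vanishes on $\Omega$, and $\langle K\lambda,\lambda\rangle>0$ for every nonzero $\lambda\in H^{-m}$ that is supported in $\overline\Omega$ and annihilates $\Pi$. We assume that $k$ is elliptic of order $m$ and that $(k,\Pi)$ is positive on $\Omega$.

The plan is to fill the rest of $\M$ with artificial centers, apply Section~\ref{s5}, and then estimate the effect of removing them. We begin with a modification of $k$ that leaves $S_\Xi$ unchanged.

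\begin{lemma}\label{modify}
After adding to $k$ a smooth symmetric kernel that vanishes on $\M\times\overline\Omega$, the pair $(k,\Pi)$ is admissible, and $a(v,v)\ge c\|v\|_m^2$ for $v\in Z$ and $h\le h_0$.
\end{lemma}

\begin{proof}
Let $(\psi_j)$ be a sequence that is dense in $C_c^\infty(\M\setminus\overline\Omega)$ in the $H^m$ norm, and put $k_n=k+n\sum_{j\le n}\psi_j\otimes\psi_j$. Suppose that for each $n$ there is $\lambda_n\perp\Pi$ with $\|\lambda_n\|_{-m}=1$ and $\langle K_n\lambda_n,\lambda_n\rangle\le0$. A weak limit $\lambda$ of a subsequence annihilates $\Pi$ and every $\psi_j$, so it is supported in $\overline\Omega$. By G{\aa}rding's inequality for $K$, the form $\langle K\cdot,\cdot\rangle+C\|\cdot\|_{-m-1}^2$ is the square of an equivalent norm on $H^{-m}$. Since the subsequence converges strongly in $H^{-m-1}$, we get $\lambda\ne0$ and $\langle K\lambda,\lambda\rangle\le0$. This contradicts positivity on $\Omega$.

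So some $K_n$ is positive definite on $\Pi^\perp$, and we replace $k$ by $k_n$. The pair is then admissible, and $a$ is nonnegative with null space $\Pi$. The same compactness argument, now based on (\ref{gard}), gives $\|v\|_m^2\le C(a(v,v)+\|v\|_{L_2(\Omega)}^2)$ on $H^m$. For $v\in Z$ and small $h$, Lemma~\ref{zeros} absorbs the last term.
\end{proof}

From now on $k$ is the modified kernel.

\begin{lemma}\label{morrey}
There are $h_0,C>0$ with the following property. Let $h\le h_0$, $z\in\Omega$ and $u\in Z$. Suppose that
\begin{equation}\label{src}
|a(u,v)|\le r^{(d-1)/2}\|v\|_m
\end{equation}
whenever $r\ge h$ and $v\in Z$ vanishes outside $\ball(z,r)$. Then $|u(z)|\le Ch^{m-1/2}$.
\end{lemma}

\begin{proof}
We show that there is a constant $L\ge1$ such that
\begin{equation}\label{mor}
\|\eta_{z,r}u\|_m\le Lr^{(d-1)/2}\qquad\text{for }Lh\le r\le r_0 .
\end{equation}
The result then follows from Lemma~\ref{zeros}, applied to $\eta_{z,Lh}u$ with $Y=\{z\}$. Note that (\ref{src}) with $v=u$ and $r$ larger than the diameter gives $\|u\|_m\le C$.

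\emph{Step 1: rescaling.} If (\ref{mor}) fails for every $L=n$, there are $\Xi_n,z_n,u_n$ as in the lemma with
\[
\Theta_n:=\max_{nh_n\le r\le r_0}r^{-(d-1)/2}\|\eta_{z_n,r}u_n\|_m>n .
\]
Let the maximum be attained at $r_n$. Then $h_n/r_n\to0$. Also $r_n\to0$, because $\|\eta_{z_n,r}u_n\|_m\le Cr^{-m}$. Apply Lemma~\ref{zeros} to $\eta_{z_n,r}u_n$ for $r_n\le r\le r_0$, and use $\|u_n\|_{L_\infty}\le C$ outside $\ball(z_n,r_0)$. This gives
\begin{equation}\label{grow}
|u_n(x)|\le C\Theta_n\bigl(r_n+\dist(x,z_n)\bigr)^{m-1/2}\qquad(x\in\M).
\end{equation}
Pass to a subsequence along which the points $z_n$, together with orthonormal frames at them, converge. For $x\in\RR^d$ with $|x|<2r_0/r_n$, define
\[
U_n(x):=\Theta_n^{-1}r_n^{1/2-m}\,u_n(\Exp_{z_n}(r_nx)).
\]
Then $|U_n(x)|\le C(1+|x|)^{m-1/2}$. By the choice of $r_n$, the $W_2^m(\RR^d)$ seminorm of $\sigma(|\cdot|/t)U_n$ is at most $Ct^{(d-1)/2}$ for $1\le t\le r_0/r_n$. So a subsequence converges weakly in $H^m_{\rm loc}$, strongly in $H^{m-1/2}_{\rm loc}$, and locally uniformly. Its limit $U$ satisfies the same two bounds.

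\emph{Step 2: the limit is zero.} Because $\partial\Omega$ is $C^1$, along a further subsequence the rescaled domains converge either to $\RR^d$ or to a half-space. Call the limit $H$. The rescaled centers become dense in $H$, so $U=0$ on $H$.

Suppose $H$ is a half-space, and let $\varphi\in C_c^\infty(\RR^d\setminus\overline H)$. Define $\varphi_n$ on $\M$ by $\varphi_n(\Exp_{z_n}(r_nx))=\varphi(x)$ near $z_n$, and by zero elsewhere. For large $n$ it vanishes on $\Omega$, so (\ref{src}) gives $|a(u_n,\varphi_n)|\le Cr_n^{d-m-1/2}$.

Let $\sym(\omega)$ be the principal symbol of $A$ at $\lim z_n$. It is even, because $A$ is real. The symbols $\sym_n$ of $A$ in normal coordinates at $z_n$ satisfy $r_n^{2m}\sym_n(r_nx,\omega/r_n)\to\sym(\omega)$, with the bound $C(1+|\omega|)^{2m}$. Hence
\[
r_n^{2m}(A\varphi_n)(\Exp_{z_n}(r_nx))\to\sym(D)\varphi(x)
\]
pointwise. By (\ref{Abump}) the left side is at most $C(1+|x|)^{-2m-d}$, and the integral of $u_nA\varphi_n$ outside $\ball(z_n,r_0)$ is $O(r_n^d)$. Dominated convergence yields
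\[
\int_{\RR^d}U\,\sym(D)\varphi\dif x=\lim_n\Theta_n^{-1}r_n^{m+1/2-d}a(u_n,\varphi_n)=0 .
\]
By Theorem~\ref{liou}, $U=0$.

\emph{Step 3: contradiction.} Apply Lemma~\ref{cacc} to $u_n$, with $\eta=\eta_{z_n,r_n}$ and $\gamma=2m+d$, and divide by $\Theta_n^2r_n^{d-1}$. By Lemma~\ref{modify}, the left side becomes at least $c$. By (\ref{mult}) and (\ref{grow}), $\|\eta^2u_n\|_m\le C\Theta_nr_n^{(d-1)/2}$. Use (\ref{src}) for the first term on the right, a change of scale for the second, and (\ref{grow}) for the third. We obtain
\[
c\le C\Theta_n^{-1}+C\|\sigma(|\cdot|/4)U_n\|_{H^{m-1/2}(\RR^d)}^2+C\|U_n\|_{L_1(B(0,2))}.
\]
The right side tends to zero, which is a contradiction.
\end{proof}

\begin{theorem}[Lebesgue constant on a domain]\label{bdry}
Let $\Omega\subset\M$ have $C^1$ boundary, let $k$ be elliptic of real order $m>d/2$, and let $(k,\Pi)$ be positive on $\Omega$. If $\Xi\subset\Omega$ has $h\le h_0$ and $\rho\le\rho_0$, then
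\[
\sup_{x\in\Omega}\sum_{\xi\in\Xi}|\chi_\xi(x)|\le C,
\]
where $C$ depends only on $\M$, $\Omega$, $k$, $\Pi$ and $\rho_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{modify} and (\ref{char}), interpolation is uniquely solvable. Let $s\in S_\Xi$ satisfy $|s|\le1$ on $\Xi$. We must bound $s$ on $\Omega$.

Put $\delta(x)=\dist(x,\Omega)$, and let $\Xi'$ be a maximal $h$-separated subset of $\{\delta\ge h\}$. The set $\Xi\cup\Xi'$ has mesh norm at most $2h$ in $\M$ and separation at least $\min(q,h)$. Let $\tilde s\in S_{\Xi\cup\Xi'}$ equal $s$ on $\Xi$ and $0$ on $\Xi'$. By Theorem~\ref{leb}, $|\tilde s|\le C$. By (\ref{coef}), its coefficient at $\zeta\in\Xi'$ satisfies
\[
|\alpha_\zeta|\le Ch^{d-2m}\sum_{\xi\in\Xi}\bigl(\dist(\xi,\zeta)/h\bigr)^{-2m-d}\le Ch^d\delta(\zeta)^{-2m}.
\]
The difference $u=\tilde s-s$ lies in $Z$, and
\[
a(u,v)=\sum_{\zeta\in\Xi'}\alpha_\zeta v(\zeta)\qquad(v\in Z).
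\]

Let $z\in\Omega$ and $r\ge h$, and let $v\in Z$ vanish outside $\ball(z,r)$. Group the points of $\Xi'\cap\ball(z,r)$ into layers $t\le\delta(\zeta)<2t$, where $t=2^jh\le r$ and $j\ge0$. For each $t$, let $Y$ be a maximal $t$-separated subset of $\partial\Omega\cap\ball(z,3r)$. It has at most $C(r/t)^{d-1}$ points. The balls $\ball(y,3t)$, $y\in Y$, cover the layer, and each contains at most $C(t/h)^d$ points of $\Xi'$. By the Cauchy--Schwarz inequality and Lemma~\ref{zeros}, the layer contributes at most
\[
Ct^{d-2m}\sum_{y\in Y}\|v\|_{L_\infty(\ball(y,3t))}\le Ct^{d-2m}(r/t)^{(d-1)/2}t^{m-d/2}\|v\|_m=Ct^{1/2-m}r^{(d-1)/2}\|v\|_m .
\]
Since $m>1/2$, summing over $t$ gives $|a(u,v)|\le Ch^{1/2-m}r^{(d-1)/2}\|v\|_m$. Lemma~\ref{morrey} now shows that $|u(z)|\le C$, and hence $|s(z)|\le C$.
\end{proof}

\begin{corollary}
Let $\Omega\subset\RR^d$ be a bounded domain with $C^1$ boundary. For the Mat\'ern kernels and surface splines of Example~\ref{ex3}, with any $s>0$, the Lebesgue constants over $\Omega$ are uniformly bounded for all $\Xi\subset\Omega$ with $h\le h_0$ and $\rho\le\rho_0$.
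\end{corollary}

\begin{proof}
Multiply $\Phi$ by an even cutoff equal to $1$ near $\overline\Omega-\overline\Omega$, and the polynomials by a cutoff equal to $1$ near $\overline\Omega$. Periodize both on a large flat torus. This does not change the interpolants on $\Omega$. The new kernel is elliptic of order $s+d/2$. The pair is positive on $\Omega$ by (\ref{pos}), which extends to compactly supported $\lambda\in H^{-m}$ by mollification.
\end{proof}

\appendix
\section{A Zeros Lemma and a Liouville Theorem}\label{app}

\subsection{The zeros lemma}

The following is a variant of the estimates in \cite{NWW} and \cite[Appendix A]{HNW2}. We include the proof because we need real $m$ and all scales $r\ge h$.

\begin{lemma}\label{zeros}
Let $\Omega$ be $\M$ or a nonempty open subset with $C^1$ boundary, and let $\Xi\subset\Omega$ have mesh norm $h$ in $\Omega$. If $r\ge h$, $Y\subset\overline\Omega$ is $r$-separated and $v\in Z$, then
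\[
\sum_{y\in Y}\|v\|_{L_\infty(\ball(y,3r))}^2\le Cr^{2m-d}\|v\|_m^2 .
\]
In particular, $\|v\|_{L_2(\Omega)}\le Ch^m\|v\|_m$.
\end{lemma}

\begin{proof}
For $r$ bounded below this is the Sobolev embedding, so let $r$ be small. In a fixed finite atlas, let $B\supset\ball(y,3r)$ be a coordinate ball of radius $Lr$ about $y$, where $L$ is a large constant. The concentric ball of half the radius contains a ball $B'\subset\Omega$ of radius $cLr$, with $c$ independent of $L$. A polynomial $f$ of degree less than $m$ satisfies
\[
\|f\|_{L_\infty(B)}+Lr\|\nabla f\|_{L_\infty(B)}\le C\|f\|_{L_\infty(B')}.
\]
Each point of $B'$ is within $Cr$ of a center. So, fixing $L$ large, we get $\|f\|_{L_\infty(B)}\le C\max_{\Xi\cap B}|f|$.

The Bramble--Hilbert lemma, which holds for fractional orders \cite{DuS}, and the Sobolev embedding provide such a polynomial with $\|v-f\|_{L_\infty(B)}\le Cr^{m-d/2}|v|_{W_2^m(B)}$. As $v$ vanishes on $\Xi$,
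\begin{equation}\label{loczero}
\|v\|_{L_\infty(B)}\le Cr^{m-d/2}|v|_{W_2^m(B)} .
\end{equation}
The balls $B$ have bounded overlap, so we may square and sum. For the last claim, take $r=h$ and $Y$ maximal.
\end{proof}

\subsection{The Liouville theorem}

\begin{theorem}\label{liou}
Let $\sym\in C^\infty(\RR^d\setminus\{0\})$ be positive, even, and homogeneous of degree $2m>d$. Let $U\in H^m_{\rm loc}(\RR^d)$ vanish on a half-space $H$, and suppose that
\begin{enumerate}
\item $|U(x)|\le C(1+|x|)^{m-1/2}$, and $\|U\|_{W_2^m(B(0,t))}$ grows at most polynomially in $t$;
\item $\int U\,\sym(D)\varphi\dif x=0$ for all $\varphi\in C_c^\infty(\RR^d\setminus\overline H)$.
\end{enumerate}
Then $U=0$.
\end{theorem}

\begin{proof}
We may take $H=\{x_d<0\}$. The functions satisfying the hypotheses form a linear space $\mathcal X$, which is invariant under translations parallel to $\partial H$. Write $\sigma_t=\sigma(|\cdot|/t)$ and $[f]=\||\omega|^m\widehat f\|_{L_2}$.

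\emph{Step 1.} Let $0\le\kappa\le m+(d-1)/2$. We claim that for $V\in\mathcal X$, as $t\to\infty$,
\begin{equation}\label{cac0}
\|V\|_{L_2(B(0,t))}=O(t^\kappa)\quad\Longrightarrow\quad[\sigma_tV]=O(t^{\kappa-m}).
\end{equation}
By translating away from $H$ and mollifying, we may use $\sigma_t^2V$ as a test function. The kernel of $\sym(D)$ is $O(|x|^{-2m-d})$ away from $0$, and
\[
|\sym(\omega+\theta)-\sym(\omega)|\le C|\theta|(|\omega|+|\theta|)^{2m-1}.
\]
So the proofs of Lemmas~\ref{comm} and~\ref{cacc} apply to $\sym(D)$ at every scale $t$, with the weight $\langle\omega\rangle_t=t^{-1}+|\omega|$. The tail integral converges, since $\kappa<2m+d/2$. For $t\ge1$ we get
\[
[\sigma_tV]^2\le Ct^{-1}\bigl\|\langle\omega\rangle_t^{m-1/2}\widehat{\sigma_{4t}V}\bigr\|_{L_2}\bigl\|\langle\omega\rangle_t^{m-1/2}\widehat{\sigma_tV}\bigr\|_{L_2}+Ct^{2\kappa-2m}.
\]
Now $t^{-1}\langle\omega\rangle_t^{2m-1}\le\epsilon|\omega|^{2m}+C_\epsilon t^{-2m}$. Hence, for every $\epsilon>0$,
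\[
[\sigma_tV]\le\epsilon[\sigma_{4t}V]+C_\epsilon t^{\kappa-m}.
\]
Since $[\sigma_tV]$ grows at most polynomially, iterating with a small $\epsilon$ proves (\ref{cac0}).

\emph{Step 2.} Let $V$ be as in (\ref{cac0}) and let $e$ be a vector parallel to $\partial H$. For $t\ge|e|$, Plancherel's theorem and H\"older's inequality give
\[
\|V(\cdot+e)-V\|_{L_2(B(0,t))}\le C|e|^{1/2}\|\sigma_{2t}V\|_{L_2}^{1-\frac1{2m}}[\sigma_{2t}V]^{\frac1{2m}}=O(t^{\kappa-1/2}).
\]
So each tangential difference lowers the growth exponent by $1/2$. For $U$ the exponent is at most $m+(d-1)/2$, and a function with negative exponent is zero. Hence all tangential differences of $U$ of some fixed order vanish.

Suppose $U\ne0$, and let $V\in\mathcal X$ be a nonzero iterated difference of the highest possible order, which may be zero. Then $V(x)=v(x_d)$. Testing with products $\varphi_1(x_1,\dots,x_{d-1})\varphi_2(x_d)$ shows that $v$ satisfies the hypotheses of the theorem in dimension one, with symbol $|\omega|^{2m}$.

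\emph{Step 3.} We have $\|v\|_{L_2(-t,t)}=O(t^m)$. By (\ref{cac0}) in dimension one, the functions $\sigma_tv$ are bounded in the Hilbert space $\mathcal H$ obtained by completing $C_c^\infty(0,\infty)$ in the norm $[\,\cdot\,]$. Their inner products with any $\varphi\in C_c^\infty(0,\infty)$ tend to a multiple of $\int v\,|D|^{2m}\varphi=0$. So $\sigma_tv\to0$ weakly in $\mathcal H$. Point evaluations are continuous on $\mathcal H$, by (\ref{loczero}) applied to functions that vanish on the left half of an interval. Therefore $v=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M.~Avellaneda and F.-H.~Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math., 40 (1987), pp.~803--847.

\bibitem{Bej} A.~Bejancu, \emph{Uniformly bounded Lebesgue constants for scaled cardinal interpolation with Mat\'ern kernels}, arXiv:2009.00711.

\bibitem{Buh} M.~D.~Buhmann, \emph{Multivariate cardinal interpolation with radial-basis functions}, Constr. Approx., 6 (1990), pp.~225--255.

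\bibitem{DS} S.~De Marchi and R.~Schaback, \emph{Stability of kernel-based interpolation}, Adv. Comput. Math., 32 (2010), pp.~155--161.

\bibitem{DKP} A.~Di Castro, T.~Kuusi, and G.~Palatucci, \emph{Local behavior of fractional $p$-minimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 33 (2016), pp.~1279--1299.

\bibitem{DuS} T.~Dupont and R.~Scott, \emph{Polynomial approximation of functions in Sobolev spaces}, Math. Comp., 34 (1980), pp.~441--463.

\bibitem{EVH} T.~Ehring, M.-P.~Vogel, and B.~Haasdonk, \emph{Escaping the native space of Sobolev kernels by interpolation}, arXiv:2512.07262.

\bibitem{FHNWW} E.~Fuselier, T.~Hangelbroek, F.~J.~Narcowich, J.~D.~Ward, and G.~B.~Wright, \emph{Better bases for kernel spaces}, arXiv:1111.1013.

\bibitem{HNRW} T.~Hangelbroek, F.~J.~Narcowich, C.~Rieger, and J.~D.~Ward, \emph{An inverse theorem for compact Lipschitz regions in $\RR^d$ using localized kernel bases}, arXiv:1508.02952.

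\bibitem{HNSW} T.~Hangelbroek, F.~J.~Narcowich, X.~Sun, and J.~D.~Ward, \emph{Kernel approximation on manifolds II: The $L_\infty$ norm of the $L_2$ projector}, SIAM J. Math. Anal., 43 (2011), pp.~662--684; arXiv:1005.2424.

\bibitem{HNW1} T.~Hangelbroek, F.~J.~Narcowich, and J.~D.~Ward, \emph{Kernel approximation on manifolds I: Bounding the Lebesgue constant}, SIAM J. Math. Anal., 42 (2010), pp.~1732--1760.

\bibitem{HNW2} T.~Hangelbroek, F.~J.~Narcowich, and J.~D.~Ward, \emph{Polyharmonic and related kernels on manifolds: Interpolation and approximation}, Found. Comput. Math., 12 (2012), pp.~625--670; arXiv:1012.4852.

\bibitem{HRW} T.~Hangelbroek, C.~Rieger, and G.~B.~Wright, \emph{Kernel approximation beyond the native space -- with applications to approximation on manifolds}, arXiv:2606.28564.

\bibitem{HW} G.~C.~Hsiao and W.~L.~Wendland, \emph{Boundary Integral Equations}, Springer, 2008.

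\bibitem{Jaf} S.~Jaffard, \emph{Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 7 (1990), pp.~461--476.

\bibitem{Mat} O.~V.~Matveev, \emph{Spline interpolation of functions of several variables and bases in Sobolev spaces}, Trudy Mat. Inst. Steklov., 198 (1992), pp.~125--152.

\bibitem{NWW} F.~J.~Narcowich, J.~D.~Ward, and H.~Wendland, \emph{Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting}, Math. Comp., 74 (2005), pp.~743--763.

\bibitem{OS} H.~Owhadi and C.~Scovel, \emph{Operator-Adapted Wavelets, Fast Solvers, and Numerical Homogenization}, Cambridge University Press, 2019.

\bibitem{RS} X.~Ros-Oton and J.~Serra, \emph{Boundary regularity for fully nonlinear integro-differential equations}, Duke Math. J., 165 (2016), pp.~2079--2154.

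\bibitem{Shu} M.~A.~Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, 2001.

\bibitem{Wen} H.~Wendland, \emph{Scattered Data Approximation}, Cambridge University Press, 2005.

\end{thebibliography}
\end{document}
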